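\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tod}{\stackrel{d}{\longrightarrow}}

\title{Spherical Whittle estimates: a short proof of the rate of convergence and of asymptotic Gaussianity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the main theorem of Durastanti, Lan and Marinucci on Whittle estimates for the spectral index of an isotropic Gaussian field on the sphere. A pathwise inequality bounds the estimation error by two weighted sums of independent chi-square variables, so that consistency need not be proved first. The argument yields their central limit theorem, removes the logarithm from their mean square bound, and corrects their expression for the asymptotic bias.
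\end{abstract}

\section{Introduction}

The aim of this note is to simplify the asymptotic theory of the \emph{spherical Whittle estimator} $\widehat\alpha_L$, introduced by Durastanti, Lan and Marinucci \cite{DLM}. A single realization of an isotropic Gaussian field on $\mathbb S^2$ is observed up to multipole $L$, and one estimates the exponent $\alpha_0$ at which its angular power spectrum decays. The problem comes from the analysis of Cosmic Microwave Background data; see \cite{MP} for background.

The main result of \cite{DLM}, their Theorem 2, has three parts: (a) the root mean square error is $O(\log L/L)$; (b) a first-order correction $\kappa/l$ to the power law produces a bias; (c) for $\kappa=0$, the variable $\sqrt2L(\widehat\alpha_L-\alpha_0)/4$ is asymptotically standard Gaussian. Under the same conditions on the spectrum, we prove (a) with the sharper rate $O(1/L)$, and (c) as stated. Part (b) is printed in \cite{DLM} as $L(\widehat\alpha_L-\alpha_0)/(4\log L)\to_p-\kappa$, and we show that this is \emph{false} unless $\kappa=0$. In its place we prove
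\[
L(\widehat\alpha_L-\alpha_0)\tod\mathcal N(4\kappa,8),
\]
which agrees with the last display in the proof of \cite[Theorem 2]{DLM} and with the simulations reported there.

The proof in \cite{DLM} follows the scheme devised by Robinson \cite{Rob} for long memory processes. Consistency comes first, through uniform laws of large numbers and a separate treatment of three ranges of $\alpha$. The Hessian is then approximated uniformly, and Gaussianity of the score is deduced from five estimates of fourth-order cumulants and a limit theorem on Wiener chaos. None of these steps is needed here. We use one pathwise inequality, one limit of Riemann sums and Lyapunov's central limit theorem.

Several of our ingredients have precedents. Centred logarithms of the frequencies appear already in \cite{Rob}. Moulines, Roueff and Taqqu \cite{MRT} write a wavelet Whittle contrast as the logarithm of a sum of exponentials with centred exponents, as we do, and convexity of the local Whittle contrast is pointed out in \cite{FMRT}. Hjort and Pollard \cite{HP} explain in general how convexity makes a separate consistency proof unnecessary; their lemmas give convergence in probability and in law, rather than the moment bound in (a). Comparing second derivatives at nearby points up to an exponential factor is a familiar device, see \cite{HP,Bach}. We refer also to \cite{DLM2,DL} for needlet versions of the estimator, and to \cite{SW} for a recent use of Lyapunov's theorem in fixed-domain likelihood asymptotics. What we add is the combination of these ideas with inequality (\ref{key}) below, which gives the mean square rate directly.

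Section \ref{fields} fixes the model and the assumptions, and Section \ref{whittle} puts the objective function in convex form. The main theorem is stated and proved in Section \ref{results}. Section \ref{numerical} compares it with published simulations, and Section \ref{conclusions} concludes. The Appendix contains the proof of the Riemann sum limit, together with that of a consistency theorem on which the main result does not rely.

\section{Gaussian fields on the sphere and their power spectrum}\label{fields}

Let $T=\sum_{l\ge0}\sum_{m=-l}^{l}a_{lm}Y_{lm}$ be the spherical harmonic expansion of a real, centred, isotropic Gaussian field. Its angular power spectrum and the empirical counterpart are
\[
C_l=\E|a_{lm}|^2,\qquad \widehat C_l=\frac1{2l+1}\sum_{m=-l}^{l}|a_{lm}|^2 .
\]
We need only one standard fact about the field (see \cite{MP}). The variables $a_{l0}$, $\sqrt2\,\Re a_{lm}$, $\sqrt2\,\Im a_{lm}$, for $l\geq1$ and $1\le m\le l$, are independent with law $\mathcal N(0,C_l)$. Hence
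\begin{equation}\label{chi}
(2l+1)\widehat C_l=C_l\sum_{j=1}^{2l+1}Z_{lj}^2,\qquad Z_{lj}\ \text{i.i.d. }\mathcal N(0,1).
\end{equation}
The following assumptions are those of \cite{DLM}, with the same numbering.

\begin{condition}\label{C1}
For all $l\ge1$, $C_l=G(l)l^{-\alpha_0}$, where $\alpha_0>2$ and $0<c_1\le G(l)\le c_2<\infty$.
\end{condition}

\begin{condition}\label{C2}
In addition, $G(l)=G_0(1+\kappa_l/l)$ for a constant $G_0>0$ and a bounded sequence $(\kappa_l)$.
\end{condition}

\begin{condition}\label{C3}
In addition, $\kappa_l\to\kappa\in\mathbb R$.
\end{condition}

\begin{condition}\label{C4}
In addition, $\kappa=0$.
\end{condition}

\section{A convex form of the Whittle objective function}\label{whittle}

As in \cite{DLM}, the parameter space is an interval $A=[a_1,a_2]$ with $2<a_1<a_2<\infty$. We assume $\alpha_0\in A$ and write $D=a_2-a_1$. Throughout, $L\ge2$, sums over $l$ run from $1$ to $L$, and limits are taken as $L\to\infty$.

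\begin{definition}
The spherical Whittle estimator $(\widehat\alpha_L,\widehat G_L)$ is the minimizer over $A\times(0,\infty)$ of
\[
(\alpha,G)\longmapsto\sum_l(2l+1)\biggl\{\frac{\widehat C_l}{Gl^{-\alpha}}-\log\frac{\widehat C_l}{Gl^{-\alpha}}\biggr\}.
\]
\end{definition}

Suppressing the dependence on $L$ where convenient, put
\[
N=L(L+2),\quad w_l=\frac{2l+1}{N},\quad \mu_L=\sum_lw_l\log l,\quad x_l=\log l-\mu_L,\quad V_l=l^{\alpha_0}\widehat C_l .
\]
The weights $w_l$ add up to one, so that
\begin{equation}\label{centre}
\sum_lw_lx_l=0,\qquad |x_l|\le\log L .
\end{equation}
For fixed $\alpha$, the minimum in $G$ is attained at $\widehat G(\alpha)=\sum_lw_l\widehat C_ll^\alpha$. Therefore $\widehat\alpha_L$ minimizes $R_L(\alpha)=\log\widehat G(\alpha)-\alpha\mu_L$ over $A$. Exponentiating, we find
\[
e^{R_L(\alpha_0+t)}=e^{-\alpha_0\mu_L}F(t),\qquad\text{where}\quad F(t)=\sum_lw_lV_le^{tx_l}.
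\]
Almost surely $F$ is strictly convex, and the error
\[
\tau=\widehat\alpha_L-\alpha_0
\]
is its unique minimizer on $A-\alpha_0$. This interval contains $0$, and $|\tau|\le D$.

The advantage of $F$ over $R_L$ is that its derivatives are linear in the independent variables $V_l$. We shall only meet sums of the form
\begin{equation}\label{M}
M(\phi)=\sum_lw_lV_l\,\phi(x_l)=\frac1N\sum_l\sum_{j=1}^{2l+1}G(l)\phi(x_l)Z_{lj}^2 ,
\end{equation}
where the second equality is (\ref{chi}). Since $\E Z_{lj}^2=1$ and $\Var Z_{lj}^2=2$,
\begin{equation}\label{moments}
\E M(\phi)=\sum_lw_lG(l)\phi(x_l),\qquad \Var M(\phi)=\frac2N\sum_lw_lG(l)^2\phi(x_l)^2 .
\end{equation}
These expressions are Riemann sums. Their limits follow from dominated convergence, as we check in the Appendix.

\begin{lemma}\label{riemann}
Let $\phi$ be continuous on $\mathbb R$ with $\sup_x|\phi(x)|e^{-|x|/2}<\infty$, and let $b_l\to b\in\mathbb R$. Then, for $k=0,1$,
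\[
\sum_lw_l\Bigl(\frac Ll\Bigr)^kb_l\,\phi(x_l)\longrightarrow b\int_0^12u^{1-k}\phi\bigl(\log u+\tfrac12\bigr)\,du .
\]
\end{lemma}

Two values of the integral will be needed:
\begin{equation}\label{values}
\int_0^12u\bigl(\log u+\tfrac12\bigr)^2du=\frac14,\qquad\int_0^12\bigl(\log u+\tfrac12\bigr)\,du=-1 .
\end{equation}
Note also that, by (\ref{moments}), the bound $G(l)\le c_2$ and the lemma, Condition \ref{C1} implies
\begin{equation}\label{var}
\Var M(\phi)=O(L^{-2})\qquad\text{for every continuous $\phi$ of polynomial growth.}
\end{equation}

\section{Asymptotic results: Rate of convergence and limit law}\label{results}

The bias is governed by the deterministic sequence
\[
\beta_L=\E F'(0)=\sum_lw_lx_lG(l).
\]
We begin with consistency, postponing the proof to the Appendix.

\begin{theorem}\label{cons}
Assume Condition \ref{C1}. If $\beta_L\to0$, in particular if $G(l)$ converges, then $\widehat\alpha_L\to_p\alpha_0$. Conversely, if $a_1<\alpha_0<a_2$ and $\widehat\alpha_L\to_p\alpha_0$, then $\beta_L\to0$. Under Condition \ref{C2}, we also have $\widehat G_L\to_pG_0$.
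\end{theorem}

The main result is the following.

\begin{theorem}\label{main}
\begin{enumerate}
\item[(a)] Under Condition \ref{C2},
\[
\bigl\{\E(\widehat\alpha_L-\alpha_0)^2\bigr\}^{1/2}=O(1/L),\qquad\text{and hence}\qquad\widehat\alpha_L-\alpha_0=O_p(1/L).
\]
\item[(b)] Under Condition \ref{C3}, if $a_1<\alpha_0<a_2$,
\[
L(\widehat\alpha_L-\alpha_0)\tod\mathcal N(4\kappa,8).
\]
\item[(c)] Under Condition \ref{C4}, if $a_1<\alpha_0<a_2$,
\[
\frac{\sqrt2L}{4}(\widehat\alpha_L-\alpha_0)\tod\mathcal N(0,1).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Consider three sums of the form (\ref{M}):
\[
S=F'(0)=M(x),\qquad Q=F''(0)=M(x^2),\qquad B=M\bigl(x^2e^{-D|x|}\bigr).
\]
By (\ref{var}), each has variance $O(L^{-2})$. We have
\begin{equation}\label{taylor}
F'(\tau)=S+\tau H,\qquad H=\int_0^1F''(s\tau)\,ds,\qquad F''(t)=\sum_lw_lV_lx_l^2e^{tx_l}.
\end{equation}
The terms of $F''$ are nonnegative, so we may compare them one at a time. From $|\tau|\le D$ and $|x_l|\le\log L$ we get, respectively,
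\begin{equation}\label{H}
H\ge B\qquad\text{and}\qquad L^{-|\tau|}Q\le H\le L^{|\tau|}Q .
\end{equation}

(a) Since $\tau$ minimizes $F$ on an interval containing $0$, we have $\tau F'(\tau)\le0$, even if $\tau$ is an endpoint. By (\ref{taylor}) and (\ref{H}), $\tau^2B\le\tau^2H\le-\tau S$, and so $|\tau|B\le|S|$. Using $|\tau|\le D$ once more,
\begin{equation}\label{key}
|\tau|\,\E B\le|S|+D\,|B-\E B| .
\end{equation}
Now $\E B\ge c_1\sum_lw_lx_l^2e^{-D|x_l|}$, and the right-hand side has a positive limit by Lemma \ref{riemann}. Taking $L^2$ norms in (\ref{key}) therefore gives, under Condition \ref{C1} alone,
\begin{equation}\label{rate}
(\E\tau^2)^{1/2}\le\frac{|\beta_L|+\sqrt{\Var S}+D\sqrt{\Var B}}{\E B}=O\Bigl(|\beta_L|+\frac1L\Bigr).
\end{equation}
Under Condition \ref{C2}, the constant part of $G(l)$ drops out of $\beta_L$ by (\ref{centre}), leaving
\begin{equation}\label{bias}
L\beta_L=G_0\sum_lw_l\,\frac Ll\,\kappa_lx_l .
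\end{equation}
This is bounded, because $(\kappa_l)$ is bounded and $\sum_lw_l(L/l)|x_l|$ converges by Lemma \ref{riemann}. Part (a) follows.

(b) Applying Lemma \ref{riemann} and (\ref{values}) to (\ref{bias}) and (\ref{moments}), we obtain
\[
L\,\E S\to-\kappa G_0,\qquad L^2\Var S\to\frac{G_0^2}{2},\qquad\E Q\to\frac{G_0}{4}.
\]
Thus $Q\to_pG_0/4$. By (a), $|\tau|\log L\to_p0$, so (\ref{H}) yields $H\to_pG_0/4$.

Next, by (\ref{M}) and (\ref{centre}),
\[
L(S-\E S)=\sum_{l,j}d_{lj}(Z_{lj}^2-1),\qquad d_{lj}=\frac LN\,G(l)x_l,\qquad|d_{lj}|\le\frac{c_2\log L}{L}.
\]
Lyapunov's theorem \cite[Theorem 27.3]{Bil} states that sums of independent centred variables converge in law to $\mathcal N(0,\sigma^2)$ if their variances tend to $\sigma^2>0$ and the sums of the third absolute moments tend to zero. It applies here, since $2\sum d_{lj}^2\to G_0^2/2$ and $\sum|d_{lj}|^3\le\max|d_{lj}|\sum d_{lj}^2\to0$. Hence
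\[
LS\tod\mathcal N(-\kappa G_0,\,G_0^2/2).
\]
Finally, by (a), $\widehat\alpha_L$ lies in the interior of $A$ with probability tending to one. On that event $F'(\tau)=0$, that is, $L\tau=-LS/H$. Slutsky's lemma gives $L\tau\tod\mathcal N(4\kappa,8)$.

(c) This is the case $\kappa=0$ of (b).
\end{proof}

\begin{remark}
The assumption $a_1<\alpha_0<a_2$ is implicit in \cite{DLM}, where the score is set equal to zero at $\widehat\alpha_L$. It cannot be dropped: if $\alpha_0$ is an endpoint, the error has constant sign and no nondegenerate Gaussian limit.
\end{remark}

\begin{remark}
Part (a) shows that $L(\widehat\alpha_L-\alpha_0)/(4\log L)\to_p0$ for every $\kappa$. The limit $-\kappa$ in \cite[Theorem 2(b)]{DLM} thus holds exactly when $\kappa=0$. The logarithm enters in that paper when $\widehat G(\alpha_0)/G_0$ is replaced by $1$ in the mean of the score. This ratio has expectation $1+2\kappa/L+o(1/L)$ and is multiplied by $\mu_L\sim\log L$, so the neglected term is as large as the one retained, and cancels it to leading order. The proof in \cite{DLM} nevertheless ends with the assertion that $-\sqrt2L(\widehat\alpha_L-\alpha_0)/4\tod\mathcal N(-\sqrt2\kappa,1)$, which is our part (b).
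\end{remark}

\begin{remark}\label{mom}
In (b) the first two moments converge as well:
\[
L\,\E(\widehat\alpha_L-\alpha_0)\to4\kappa,\qquad L^2\Var\widehat\alpha_L\to8 .
\]
Indeed, expanding the fourth power of a sum of independent centred terms gives $\E\{M(\phi)-\E M(\phi)\}^4\le K\{\Var M(\phi)\}^2$ for an absolute constant $K$. Taking $L^4$ norms in (\ref{key}) then shows that $\E(L\tau)^4$ is bounded, so $(L\tau)^2$ is uniformly integrable.
\end{remark}

\begin{remark}\label{counter}
In \cite[Theorem 1]{DLM}, consistency of $\widehat\alpha_L$ is asserted under Condition \ref{C1} alone. Some further assumption is necessary: we show in the Appendix that $\beta_L\not\to0$ for $G(l)=2+\sin(\log l)$. By Theorem \ref{cons}, the estimator is then inconsistent whenever $a_1<\alpha_0<a_2$.
\end{remark}

\section{Numerical comparison}\label{numerical}

The table below sets the approximations of Remark \ref{mom} against the full-band Monte Carlo results in \cite[Table 4]{DLM}, for $\alpha_0=3$ and $\kappa=1$.
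\begin{center}
\begin{tabular}{rllll}
\hline
$L$ & Bias in \cite{DLM} & $4\kappa/L$ & Variance in \cite{DLM} & $8/L^2$\\
\hline
1000 & 0.004 & 0.004 & $7.9\cdot10^{-6}$ & $8.0\cdot10^{-6}$\\
2000 & 0.002 & 0.002 & $1.9\cdot10^{-6}$ & $2.0\cdot10^{-6}$\\
5000 & 0.0008 & 0.0008 & $3.2\cdot10^{-7}$ & $3.2\cdot10^{-7}$\\
10000 & 0.0004 & 0.0004 & $8.1\cdot10^{-8}$ & $8.0\cdot10^{-8}$\\
\hline
\end{tabular}
\end{center}
The agreement is close. By contrast, $-4\kappa\log L/L$ is about $-0.028$ at $L=1000$.

\section{Conclusions}\label{conclusions}

Once the logarithms of the multipoles are centred and the contrast is exponentiated, the curvature is bounded below on the whole parameter space by a single weighted sum of chi-square variables. The rate $1/L$ follows from this bound, and the limit law follows from the rate. We have not treated the narrow-band estimator or the model with observational noise, which are also considered in \cite{DLM}. With noise, the corrected empirical spectrum may be negative, so the comparison (\ref{H}) would need to be replaced.

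\appendix
\section*{Appendix}

\subsection*{Riemann sums}

\begin{proof}[Proof of Lemma \ref{riemann}]
For $u\in(0,1]$ let $l=l(u)=\lceil uL\rceil$. Then $u\le l/L\le1$, $l/L\to u$ and $l\to\infty$. Any sum over $l$ can be written as $\sum_lf_l=\int_0^1Lf_{l(u)}\,du$. For $k=0,1$,
\[
0\le Lw_l\Bigl(\frac Ll\Bigr)^k=\frac{2l+1}{L+2}\Bigl(\frac Ll\Bigr)^k\le3,\qquad Lw_l\Bigl(\frac Ll\Bigr)^k\to2u^{1-k}.
\]
Set $\delta_L=\log L-\mu_L=\sum_lw_l|\log(l/L)|$. Since $|\log(l/L)|\le|\log u|$ and $\int_0^1|\log u|\,du=1$, we have $0\le\delta_L\le3$. By dominated convergence,
\[
\delta_L\to\int_0^12u|\log u|\,du=\tfrac12 .
\]
Consequently $x_l=\log(l/L)+\delta_L\to\log u+\frac12$ and $|x_l|\le3+|\log u|$. The integrand $Lw_l(L/l)^kb_l\phi(x_l)$ thus converges to $2bu^{1-k}\phi(\log u+\frac12)$, and it is bounded by a constant multiple of $u^{-1/2}$. A second application of dominated convergence completes the proof.
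\end{proof}

\subsection*{Consistency}

\begin{proof}[Proof of Theorem \ref{cons}]
If $\beta_L\to0$, then $\tau\to_p0$ by (\ref{rate}). If $G(l)\to b$, Lemma \ref{riemann} gives $\beta_L\to b\int_0^12u(\log u+\frac12)\,du=0$.

Conversely, suppose that $a_1<\alpha_0<a_2$ and $\tau\to_p0$. With probability tending to one, $F'(\tau)=0$ and $|\tau|\le1/4$. On this event, (\ref{taylor}) gives
\[
|S|=|\tau|H\le|\tau|\,M\bigl(x^2e^{|x|/4}\bigr).
\]
The last factor is nonnegative, and its mean is bounded by (\ref{moments}) and Lemma \ref{riemann}. Hence $S\to_p0$. Since $\Var S\to0$, it follows that $\beta_L=\E S\to0$.

Finally, $\widehat G_L=\sum_lw_lV_ll^{\tau}$ lies between $L^{-|\tau|}M(1)$ and $L^{|\tau|}M(1)$. Under Condition \ref{C2}, $|\tau|\log L\to_p0$ by Theorem \ref{main}(a), and $M(1)\to_pG_0$ by (\ref{moments}), (\ref{var}) and Lemma \ref{riemann}. Thus $\widehat G_L\to_pG_0$.
\end{proof}

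\begin{proof}[Proof of the claim in Remark \ref{counter}]
Let $G(l)=2+\sin(\log l)$. By (\ref{centre}),
\[
\beta_L=\Im\Bigl\{e^{i\mu_L}\sum_lw_lx_le^{ix_l}\Bigr\}.
\]
Lemma \ref{riemann}, applied to the real and imaginary parts, shows that the inner sum tends to
\[
e^{i/2}\int_0^12u^{1+i}\bigl(\log u+\tfrac12\bigr)\,du=\frac{ie^{i/2}}{(2+i)^2},
\]
a number of modulus $1/5$. Moreover $\mu_L=\log L-\frac12+o(1)$, so $e^{i\mu_L}$ accumulates at every point of the unit circle. Therefore $\limsup\beta_L=1/5$.
\end{proof}

\end{document}
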